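\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsfonts,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Hit}{Hit}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{definition}{Definition}

\title{Almost Every Polytope Is Determined by Its Ehrhart Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Ehrhart function} of a polytope counts the lattice points in its integer dilates. Different polytopes often share this function, and its period can be much smaller than their geometry predicts. We prove that for generic polytopes no information is lost. For almost all integer systems $Ax=b$, $x\ge0$ of a given format, the Ehrhart quasi-polynomial determines the solution polytope up to isomorphism among all rational polytopes. For almost all systems $Ax\le b$ of $m$ inequalities, with integer or with real coefficients, the Ehrhart function determines the polytope up to unimodular equivalence among all polytopes with at most $m$ facets.
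\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ehrhart function} of a convex polytope $P\subset\R^n$ is
\[
L_P(k):=\#(kP\cap\Z^n),\qquad k\in\Z_{>0}.
\]
Suppose $P$ has rational vertices and dimension $d$. Then $L_P$ is a quasi-polynomial of degree $d$ by Ehrhart's theorem. By Ehrhart--Macdonald reciprocity, $(-1)^dL_P(-k)$ counts the lattice points in the relative interior of $kP$. See \cite{ccd} for both results. Throughout this paper, $d\ge2$.

The group $\G:=\GL_d(\Z)\ltimes\Z^d$ preserves Ehrhart functions in $\R^d$, and polytopes in one $\G$-orbit are \emph{unimodularly equivalent}. For rational polytopes that need not be full-dimensional we use the intrinsic form of this notion. Let $C_P\subset\R^{n+1}$ be the cone over $P\times\{1\}$, let $\Lambda_P$ be the lattice of integer points in its linear span, and let the \emph{height} $h$ be the last coordinate. Two rational polytopes $P$ and $Q$ are \emph{isomorphic} if some height-preserving lattice isomorphism $\Lambda_P\to\Lambda_Q$ carries $C_P$ onto $C_Q$. For $d$-polytopes in $\R^d$ the two notions agree.

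How much of $P$ does $L_P$ remember? The familiar examples suggest that it remembers very little. For a lattice polytope it is a polynomial, and so amounts to $d+1$ numbers. Because of \emph{period collapse}, it need not reveal the denominators of the vertices \cite{mw}, or even whether they are rational \cite{cls}. For every irrational $\alpha$, the parallelogram spanned by $(1,0)$ and $(\alpha,1)$ has Ehrhart function $k^2+k+1$. Haase and McAllister \cite{hm} proposed to explain coincidences of Ehrhart functions by cutting polytopes into pieces and moving the pieces by elements of $\G$. For lattice polytopes this is carried out in a recent preprint of Liu, Tang and Tao \cite{ltt}.

The known reconstruction theorems use a larger supply of counts. Royer \cite{royer} recovers a rational polytope from the lattice points in all real dilates of all its integer translates; see Rocha-Neves \cite{rocha} for convex bodies. Higashitani, Murai and Yoshinaga \cite{hmy} recover a rational polytope, up to integer translation, from the counts for all its translates. Freyer and Hofst\"atter \cite{fh} extend this to convex bodies. They also describe a result of Robins which, for rational polytopes, needs only the rational dilates of one irrational translate.

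Beck, Sam and Woods \cite{bsw} suggested that period collapse should not happen for generic polytopes, leaving the meaning of ``generic'' open. We prove a statement of this kind about the entire function: \emph{the single sequence $L_P(1),L_P(2),\dots$ almost always determines $P$}. We begin with systems of linear Diophantine equations.

\begin{theorem}\label{eqthm}
Fix $r\ge1$ and $n=d+r$. Choose $A\in\Z^{r\times n}$ and $b\in\Z^r$ uniformly at random with entries in $[-H,H]$, subject to the condition that
\[
P=\{x\in\R^n_{\ge0}:Ax=b\}
\]
is nonempty and bounded. With probability tending to $1$ as $H\to\infty$, every rational polytope $Q$ with $L_Q=L_P$ is isomorphic to $P$.
\end{theorem}

There is no restriction here on the number of facets of $Q$, on its denominator, or on its ambient space. In particular, the Ehrhart quasi-polynomial of such a $P$ determines its face lattice, its denominator, and all the face indices that occur in McMullen's period bounds (see \cite{bsw}). The proof, in Section~\ref{eqsection}, uses that $P$ is small compared with its lattice: its relative volume is typically of order $H^{-r}$.

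Polytopes cut out by random inequalities are not small, and they require different arguments. For them we compare with polytopes having no more facets.

\begin{theorem}\label{ineqthm}
Fix $m\ge d+1$. Choose $A\in\Z^{m\times d}$ and $b\in\Z^m$ uniformly at random with entries in $[-H,H]$, subject to the condition that
\[
P=\{x\in\R^d:Ax\le b\}
\]
is a $d$-polytope with $m$ facets. With probability tending to $1$ as $H\to\infty$, every polytope $Q\subset\R^d$ with at most $m$ facets and $L_Q=L_P$ is unimodularly equivalent to $P$.
\end{theorem}

We derive this from a sharpened form of its real counterpart, in which the coefficients of $P$ are real numbers and still only integer dilates are counted.

\begin{theorem}\label{realthm}
Fix $m\ge d+1$. For Lebesgue-almost every $(A,b)\in\R^{m\times d}\times\R^m$ such that $P=\{x:Ax\le b\}$ is a $d$-polytope with $m$ facets, every polytope $Q\subset\R^d$ with at most $m$ facets and $L_Q=L_P$ is unimodularly equivalent to $P$.
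\end{theorem}

The first step towards these two theorems applies to every combinatorial type. In Section~\ref{freqsection} we define \emph{generic} polytopes by explicit conditions and prove:

\begin{theorem}\label{genericthm}
\begin{enumerate}[{\rm(a)}]
\item For every $d$-polytope $P_0\subset\R^d$, almost every affine image of $P_0$ is generic.
\item Two generic $d$-polytopes with the same Ehrhart function are unimodularly equivalent.
\end{enumerate}
\end{theorem}

The vertices of a generic polytope turn out to be the frequencies of its Ehrhart function. This rests on Brion's formula \cite{brion}, which also underlies the recovery of vertices from moments in \cite{glpr}. The analytic tools are classical in the study of lattice-point discrepancy: Parseval's identity over translations goes back to Kendall \cite{kendall}, and almost-sure bounds on small divisors appear, for example, in Skriganov's work \cite{skriganov}.

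Theorem~\ref{genericthm} leaves a serious gap. The polytope $Q$ in Theorem~\ref{realthm} depends on $P$, so it could always lie in the exceptional null set. We rule this out by counting initial segments of Ehrhart functions. Section~\ref{nearbysection} shows that $K$ values locate a typical polytope, among its neighbors, to within $O(K^{-d-1})$. Section~\ref{ineqsection} shows that a compact null set of polytopes produces too few initial segments to match this, and completes the proofs of Theorems~\ref{ineqthm} and~\ref{realthm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lattices and Random Linear Forms}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implied constants may always depend on $d,m,n,r$. We identify a vector $\ell$ with the linear form $\ell(y)=\langle\ell,y\rangle$.

We use the following standard facts \cite{cassels} about a lattice $\Lambda$ of rank $q$ with successive minima $\lambda_1\le\dots\le\lambda_q$. We have $\lambda_1\cdots\lambda_q\asymp\det\Lambda$, and there is a basis whose $j$th vector has length $\ll\lambda_j$. Every ball of radius $q\lambda_q$ in the span of $\Lambda$ contains a lattice point. A ball of radius $K$ contains $\ll(K/\lambda_1)^q$ lattice points if $K\ge\lambda_1$, and $\ll K^q/\det\Lambda$ lattice points if $K\gg\lambda_q$. Finally, a primitive sublattice of $\Z^n$ has the same determinant as its orthogonal lattice.

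\begin{lemma}\label{formlemma}
Let $\ell$ be uniformly distributed in $\Z^{d+1}\cap[-H,H]^{d+1}$.
\begin{enumerate}[{\rm(a)}]
\item If $y\in\Z^{d+1}$, $0<|y|\le H$, and $t\ge0$, then
\[
\Prob\bigl(|\ell(y)|\le tH\bigr)\ll\frac{t+\gcd(y)/H}{|y|}\,.
\]
\item Let $1\le N\le H$. With probability $1-O(N^d/H)$, the lattice $\Z^{d+1}\cap\ker\ell$ has $\lambda_1>N$ and $\lambda_d\ll H/N^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After dividing $y$ and $t$ by $\gcd(y)$, we may assume in (a) that $y$ is primitive. The lattice $\Z^{d+1}\cap y^\perp$ has determinant $|y|$. It contains the vectors $y_ie_j-y_je_i$, so its last minimum is at most $|y|\le H$. Hence each of its cosets has $\ll H^d/|y|$ points in the cube, and $\ell(y)$ takes each value with probability $\ll1/(H|y|)$. This gives (a).

Summing (a) with $t=0$ over primitive $y$ with $|y|\le N$ gives the bound on $\lambda_1$ in (b). The bound on $\lambda_d$ follows because the determinant is at most $|\ell|\ll H$.
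\end{proof}

The next lemma is a crude form of counting results of Schmidt \cite{schmidt}.

\begin{lemma}\label{countlemma}
For $X,S\ge1$ and $1\le q\le n$, the number of sublattices of $\Z^{n+1}$ of rank $q$ with determinant at most $X$ and $\lambda_q/\lambda_1\ge S$ is $\ll X^{n+1}S^{-1/2}$.
\end{lemma}

\begin{proof}
The case $q=1$ is clear, so let $q\ge2$. Consider the lattices with $\mu_j\le\lambda_j<2\mu_j$, for given powers $\mu_j$ of $2$. Each has at least $\mu_q/\mu_1$ bases whose $j$th vector has length $\ll\mu_j$, since we can add multiples of the first basis vector to the last. So there are $\ll(\mu_1\cdots\mu_q)^{n+1}\mu_1/\mu_q$ such lattices. There are $\ll(1+s)^q$ choices of the $\mu_j$ with a given product and with $\mu_q/\mu_1=2^s$. Now sum over products $\ll X$ and over $2^s\ge S/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Random Systems of Equations}\label{eqsection}

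In this section we prove Theorem~\ref{eqthm}. We first work in a dual model, where the facets and the grading are independent. For integer forms $\ell_0,\dots,\ell_n$ on $\R^{d+1}$, let
\[
C=\{y:\ell_0(y)\ge0,\dots,\ell_n(y)\ge0\}.
\]
Call the tuple \emph{admissible} if $C\ne\{0\}$ and $\ell_0>0$ on $C\setminus\{0\}$. Then $P=\{y\in C:\ell_0(y)=1\}$ is a rational polytope. When $C$ is full-dimensional, we identify $(\Lambda_P,C_P,h)$ with $(\Z^{d+1},C,\ell_0)$. Call the tuple \emph{bad} if it is admissible and some rational polytope $Q$ not isomorphic to $P$ has $L_Q=L_P$.

\begin{proposition}\label{coneprop}
If $\ell_0,\dots,\ell_n$ are independent and uniform in $\Z^{d+1}\cap[-R,R]^{d+1}$, then the probability that they form a bad tuple tends to $0$ as $R\to\infty$.
\end{proposition}

The idea is that $L_P$ takes only the values $0$ and $1$ for a long time. This forces the semigroups of $P$ and $Q$ to begin in the same way, and so places $Q$ close to $P$. Reciprocity then pins down the facets exactly.

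\begin{proof}
Put $u_i=\ell_i/R$. Fix $\omega>0$ and assume that all maximal minors of $(u_0,\dots,u_n)$ have absolute value at least $\omega$. The limiting probability that this fails tends to $0$ with $\omega$. Admissibility and the face lattice of $C$ depend only on the signs of these minors, so the admissible real tuples under consideration form a compact set. For them, $C$ is full-dimensional and the following hold, with constants depending on $\omega$:
\begin{itemize}
\item $|y|\ll u_0(y)$ whenever $u_0(y)\ge0$ and $u_i(y)\ge-u_0(y)$ for all $i\ge1$;
\item there is $y_0\in\Z^{d+1}$ with $|y_0|\ll1$ and $y_0+[-1,1]^{d+1}\subset C$;
\item each facet of $C$ lies in $\ker\ell_i$ for some $i\ge1$, and its part with $u_0\le1$ contains a $d$-dimensional ball of radius $\gg1$.
\end{itemize}

Set $\eps=1/(10d^3)$, $N=R^{1/d-\eps}$ and $K=R^{1/d+d\eps}$. We claim that two further conditions hold with probability tending to $1$.
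\begin{enumerate}[{\rm(i)}]
\item For $0\le i\le n$, the lattice $\Z^{d+1}\cap\ker\ell_i$ has $\lambda_1>N$ and $\lambda_d\ll R^{-\eps}K$.
\item Let $1\le i,j\le n$. Let $y\in\ker\ell_i$ and $\kappa\in\ker\ell_0$ be integer vectors of length at most $R^\eps K$, with $y=0$ if $i=j$. If $|y+\kappa|\ge R^{-\eps}N$, then $|u_j(y+\kappa)|>R^\eps K/N$.
\end{enumerate}
Condition (i) follows from Lemma~\ref{formlemma}(b). For (ii), fix $\ell_0$, and also $\ell_i$ if $i\ne j$, satisfying (i). There are $\ll(R^\eps K/N)^{2d}$ pairs $(y,\kappa)$. By Lemma~\ref{formlemma}(a) applied to $\ell_j$, each violates (ii) with probability $\ll R^{2\eps}K/N^2$. The product of these bounds is $R^{-1/d+(2d^2+5d+4)\eps}$, which tends to $0$.

Assume all these conditions, let $R$ be large, and let $Q$ be a rational polytope with $L_Q=L_P$. Comparing degrees shows that $\Lambda_Q$ has rank $d+1$.

\smallskip
\emph{Step 1: identifying the lattices.} Write $\Sigma(t)=\{y\in C\cap\Z^{d+1}:u_0(y)\le t\}$, and let $T=cN$ for a small constant $c>0$. Differences of points of $\Sigma(T)$ are shorter than $N$, so by (i) these points have distinct heights. Since $L_Q=L_P$, there is a unique height-preserving bijection
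\[
\phi:\Sigma(T)\to\{z\in C_Q\cap\Lambda_Q:h(z)\le RT\}.
\]
Whenever $y$, $y'$ and $y+y'$ lie in $\Sigma(T)$, we have
\begin{equation}\label{additive}
\phi(y+y')=\phi(y)+\phi(y'),
\end{equation}
because both sides are lattice points of $C_Q$ of the same height.

Define a linear map $g$ from $\R^{d+1}$ to the span of $C_Q$ by $g(e_j)=\phi(y_0+e_j)-\phi(y_0)$. Then $g(\Z^{d+1})\subset\Lambda_Q$ and $h\circ g=\ell_0$. If $y$ and $y+e_j$ lie in $\Sigma(3T/4)$, then applying \eqref{additive} to $(y+e_j)+y_0=y+(y_0+e_j)$ gives
\[
\phi(y+e_j)-\phi(y)=g(e_j).
\]
Now let $y\in\Sigma(T/2)$. Join $y_0$ to $y_0+y$ by steps $\pm e_j$, staying within sup-distance $1$ of the segment between them. This path lies in $\Sigma(3T/4)$, so
\[
\phi(y)=\phi(y_0+y)-\phi(y_0)=g(y).
\]

We show that $g$ maps $\Z^{d+1}$ isomorphically onto $\Lambda_Q$. Suppose $x\in\R^{d+1}$ and $g(x)\in\Lambda_Q$. Choose $z_1\in\Z^{d+1}$ with $x-z_1\in y_0+[0,1]^{d+1}$. The corners of this cube are mapped into $C_Q$, so $g(x-z_1)$ is a lattice point of $C_Q$ of height $O(R)$. It therefore equals $g(y)$ for some integer vector $y$ with $|y|\ll1$. Thus $z=z_1+y$ is an integer vector with
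\[
g(z)=g(x)\qquad\text{and}\qquad|z-x|\ll1.
\]
If $g$ had a nontrivial kernel, we could take $x$ in it with $|x|=N/2$. Then $z$ would be a nonzero integer vector in $\ker\ell_0$ of length less than $N$, contrary to (i). So $g$ is bijective, and $z=x$ shows that $g^{-1}(\Lambda_Q)=\Z^{d+1}$.

\smallskip
\emph{Step 2: the cones are close.} Let $D=g^{-1}(C_Q)$; we must prove $D=C$. By Step 1, $C$ and $D$ contain the same lattice points with $u_0\le T/2$. We claim that every nonzero $x\in\partial D$ satisfies
\begin{equation}\label{close}
|x|\ll u_0(x)\qquad\text{and}\qquad|u_j(x)|\ll u_0(x)/N\quad\text{for some }j\ge1.
\end{equation}
Scale $x$ so that $u_0(x)=T/4$. The cube $x+y_0+[0,1]^{d+1}$ lies in $D$ and contains a lattice point, which must lie in $C$. Hence $u_i(x)\ge-O(1)$ for all $i$, and so $|x|\ll T$. If all $u_i(x)$ with $i\ge1$ exceeded a suitable constant, then all lattice points within sup-distance $1$ of $x$ would lie in $\Sigma(T/2)\subset D$. Then $x$ would be interior to $D$. This proves \eqref{close}.

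\smallskip
\emph{Step 3: the cones are equal.} By reciprocity, $\partial C$ and $\partial D$ have equally many lattice points of each height. Let $F\subset\ker\ell_i$ be a facet of $C$, and let $y\in F$ be a nonzero lattice point with $u_0(y)\le K$. There is a lattice point $y'\in\partial D$ of the same height. By \eqref{close} and (i),
\[
N\ll|y'|\ll K\qquad\text{and}\qquad|u_j(y')|\ll K/N\quad\text{for some }j\ge1.
\]
Suppose that $\kappa=y'-y\in\ker\ell_0$ is nonzero. If $j\ne i$, the pair $(y,\kappa)$ violates (ii). If $j=i$, the pair $(0,\kappa)$ does. Hence $y=y'\in\partial D$.

By (i), $F$ contains $d$ linearly independent lattice points with $u_0\le K/d$. These points and their sum all lie in $\partial D$. A supporting hyperplane of $D$ at the sum contains every summand, so it is $\ker\ell_i$. Since $y_0\in D$, we get $\ell_i\ge0$ on $D$. This holds for every facet of $C$, so $D\subset C$. As $L_Q=L_P$, the two rational cones have the same lattice points, and so they are equal.
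\end{proof}

\begin{proof}[Proof of Theorem~\ref{eqthm}]
Let $M=(-b\mid A)$, with columns indexed by $0,\dots,n$. The condition imposed on $P$ has probability bounded away from $0$, so we may estimate probabilities without it. We may also assume that all maximal minors of $M$ are nonzero. Then $\Lambda=\Z^{n+1}\cap\ker M$ has rank $d+1$ and determinant at most $X:=(\sqrt{n+1}\,H)^r$. There are $\asymp X^{n+1}$ matrices $M$ in all.

Write a basis of $\Lambda$ as the columns of a matrix with rows $\ell_0,\dots,\ell_n$, and call $\Lambda$ bad if this tuple is bad. This does not depend on the basis. If $P$ is nonempty and bounded, the tuple is admissible and its polytope is isomorphic to $P$. So it suffices to show that $\Lambda$ is bad for only $o(X^{n+1})$ matrices $M$.

Fix $S\ge1$. A lattice with determinant at most $X$ and $\lambda_{d+1}/\lambda_1<S$ has a basis with entries $O_S(X^{1/(d+1)})$. By Proposition~\ref{coneprop}, only $o(X^{n+1})$ of these lattices are bad. Applying Lemma~\ref{countlemma} and letting $S\to\infty$, we see that there are $o(X^{n+1})$ bad lattices of determinant at most $X$ altogether.

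If $\Lambda$ arises from some $M$, its orthogonal lattice has $\lambda_r\ll H$. Hence $\Lambda$ arises from $\ll(X/\det\Lambda)^r$ matrices. For fixed $\theta>0$, the bad lattices with $\det\Lambda\ge\theta X$ therefore account for $o(X^{n+1})$ matrices. By Lemma~\ref{countlemma}, all lattices with $\det\Lambda<\theta X$ together account for
\[
\ll\sum_{Y=2^s\le2\theta X}Y^{n+1}(X/Y)^r\ll\theta X^{n+1}
\]
matrices. Let $\theta\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Frequencies of an Ehrhart Function}\label{freqsection}

In this section we define generic polytopes and prove Theorem~\ref{genericthm}. Write $\chi(t)=\exp(2\pi it)$, and let $\|t\|$ be the distance from $t$ to $\Z$.

Let $v$ be a vertex of a $d$-polytope $P\subset\R^d$, and let $T_v$ be the cone generated by $P-v$. For $x$ in the interior of the polar cone, $\int_{T_v}\exp\langle x,y\rangle\,dy$ converges and agrees with a nonzero rational function $R_v(x)$. Triangulating $T_v$ expresses $R_v$ as a linear combination of terms $1/(\langle x,f_1\rangle\cdots\langle x,f_d\rangle)$, where $f_1,\dots,f_d$ are linearly independent edge directions at $v$. Put $a_v(\eta)=R_v(2\pi i\eta)$. Brion's formula \cite{brion,barvinok} says that if $\eta\in\R^d$ is orthogonal to no edge of $P$, then
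\begin{equation}\label{brion}
\int_{kP}\chi(\langle\eta,y\rangle)\,dy=\sum_va_v(\eta)\,\chi(k\langle\eta,v\rangle).
\end{equation}

For the rest of this section, $K$ runs through the powers of $2$, $\eta$ through $\Z^d\setminus\{0\}$, and $v$ through the vertices of $P$. Set
\begin{align*}
S_K&=\bigl\{(\eta,v):|\eta|\le K^{2d},\ |a_v(\eta)|\ge K^{-1/10}\bigr\},\\
E_K(k)&=L_P(k)-k^d\vol P-\sum_{(\eta,v)\in S_K}a_v(\eta)\,\chi(k\langle\eta,v\rangle).
\end{align*}

\begin{definition}
The polytope $P$ is \emph{generic} if the following hold.
\begin{enumerate}[{\rm(G1)}]
\item No $\eta$ is orthogonal to an edge of $P$, all $a_v(\eta)$ are nonzero, and $\sum_{|\eta|\le N}|a_v(\eta)|=O(N^\eps)$ for every $v$ and every $\eps>0$.
\item The numbers $\langle\eta,v\rangle$, over all pairs $(\eta,v)$, are distinct modulo $1$.
\item For all large $K$, any $(\eta,v),(\eta',v')\in S_K\cup S_{2K}$ with $\eta\ne\eta'$ satisfy $\|\langle\eta,v\rangle-\langle\eta',v'\rangle\|\ge2K^{-1/2}$.
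\item $\frac1K\sum_{K<k\le2K}|E_K(k)|^2\to0$ as $K\to\infty$.
\item No element of $\G$ other than the identity maps a vertex of $P$ into the line containing an edge of $P$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{genericthm}{\rm(a)}]
We consider $BP_0+t$. First choose $B$ uniformly in a ball of matrices. If $a_v^0$ is the function attached to a vertex of $P_0$, then the corresponding function for $BP_0+t$ is $|\det B|\,a_v^0(B^{\mathsf T}\eta)$, which does not depend on $t$.

The vector $B^{\mathsf T}\eta/|\eta|$ has bounded density and bounded support, uniformly in $\eta$. This gives the first two assertions of (G1) almost surely. For $0<p<1$, the function $|a_v^0|^p$ is locally integrable and homogeneous of degree $-dp$. So the expectation of $|a_v(\eta)|^p$ is $\ll|\eta|^{-dp}$, and almost surely
\[
\sum_\eta|\eta|^{-2d(1-p)}|a_v(\eta)|^p<\infty.
\]
It follows that
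\[
\sum_{|\eta|\le N}|a_v(\eta)|\le\Bigl(\sum_{|\eta|\le N}|a_v(\eta)|^p\Bigr)^{1/p}\ll N^{2d(1-p)/p}.
\]
Letting $p\to1$ along a sequence proves (G1).

Almost surely $B$ has two more properties. First, $\langle\eta,v-v'\rangle\notin\Z$ for all $\eta$ and all distinct vertices $v,v'$ of $BP_0$. Second, no nonzero integer translation moves a vertex of $BP_0$ into the line containing an edge. Indeed, for each nonzero $z\in\Z^d$ this excludes only those $B$ for which $B^{-1}z$ lies on one of finitely many lines.

Fix such a $B$, and choose $t$ uniformly in a unit cube. For $\eta\ne\eta'$, the number $\langle\eta,v+t\rangle-\langle\eta',v'+t\rangle$ is uniformly distributed modulo $1$. This gives (G2) almost surely. By (G1), $|S_K|\ll K^{1/10+\eps}$, so (G3) fails at $K$ with probability $\ll K^{-3/10+2\eps}$. The Borel--Cantelli lemma gives (G3).

For (G4), let $F_k(s)=\#((kBP_0+s)\cap\Z^d)$, a function on $\R^d/\Z^d$. Its mean is $k^d\vol(BP_0)$, and its other Fourier coefficients $\widehat F_k(\eta)$ are the integrals \eqref{brion} for $BP_0$. For $|w|\le1$, the function $F_k(\cdot+w)-F_k$ has supremum norm $\ll k^d$ and $L^1$-norm $\ll k^{d-1}|w|$. Hence
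\[
\sum_\eta|\widehat F_k(\eta)|^2\,|\chi(\langle\eta,w\rangle)-1|^2\ll k^{2d-1}|w|.
\]
Averaging over $|w|\le K^{-2d}$ shows that $\sum_{|\eta|>K^{2d}}|\widehat F_k(\eta)|^2\ll1/K$ for $k\le2K$. Now $L_{BP_0+t}(k)=F_k(kt)$, and $kt$ is uniformly distributed on the torus. By Parseval's identity and (G1), the expectation of $|E_K(k)|^2$ is
\[
\ll\frac1K+\sum_{\substack{|\eta|\le K^{2d}\\(\eta,v)\notin S_K}}|a_v(\eta)|^2\ll K^{-1/10+\eps}.
\]
This is summable over $K$, so (G4) holds almost surely.

It remains to check (G5) for maps $x\mapsto Mx+z$ with $M\ne I$. A violation says that $(M-I)t$ lies on a fixed line parallel to an edge. This has probability $0$ unless the image of $M-I$ is parallel to that edge. But then the edge would have rational direction and so, as $d\ge2$, be orthogonal to some $\eta$, contrary to (G1).
\end{proof}

The next proposition reads off the frequencies. Since $\vol P=\lim L_P(k)/k^d$, the averages
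\[
\mu_K(\theta)=\frac1K\sum_{K<k\le2K}\bigl(L_P(k)-k^d\vol P\bigr)\chi(-k\theta),\qquad\theta\in\R/\Z,
\]
depend only on $L_P$.

\begin{proposition}\label{freqprop}
Let $P$ be generic. Then $\mu_K(\theta)$ converges to a nonzero limit if and only if $\theta=\langle\eta,v\rangle$ for some pair $(\eta,v)$. In that case the limit is $a_v(\eta)$.
\end{proposition}

\begin{proof}
Let $\psi_K(x)=\frac1K\sum_{K<k\le2K}\chi(kx)$, so that $|\psi_K(x)|\le1/(2K\|x\|)$. By (G4) and the Cauchy--Schwarz inequality,
\[
\mu_K(\theta)=\sum_{(\eta,v)\in S_K}a_v(\eta)\,\psi_K(\langle\eta,v\rangle-\theta)+o(1).
\]
Call a pair in $S_K$ \emph{close} if $\|\langle\eta,v\rangle-\theta\|<K^{-1/2}$. By (G1), the pairs that are not close contribute $o(1)$ in total.

Suppose $\theta=\langle\eta,v\rangle$. For large $K$, the pair $(\eta,v)$ lies in $S_K$, and it is the only close pair by (G2) and (G3). So $\mu_K(\theta)\to a_v(\eta)\ne0$.

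Conversely, if $\mu_K(\theta)$ has a nonzero limit, then there is a close pair $(\eta_K,v_K)\in S_K$ for every large $K$. By (G3), $\eta_K=\eta_{2K}$ for large $K$, so $\eta_K$ is eventually a constant $\eta$. Some vertex $v$ occurs infinitely often among the $v_K$, and then $\theta=\langle\eta,v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genericthm}{\rm(b)}]
Let $P$ and $Q$ be generic with $L_P=L_Q$. For a vertex $v$ of $P$, let $\Gamma_v\subset\R/\Z$ be the group generated by the coordinates of $v$. By (G2), the map $\eta\mapsto\langle\eta,v\rangle$ identifies $\Z^d$ with $\Gamma_v$, and distinct groups $\Gamma_v$ meet only in $0$. Define $\Gamma'_w$, $R'_w$ and $a'_w$ in the same way for the vertices $w$ of $Q$. Proposition~\ref{freqprop} gives
\[
\bigcup_v\Gamma_v=\bigcup_w\Gamma'_w.
\]

Since $\Z^d$ is not a finite union of subgroups of smaller rank, each $\Gamma'_w$ meets some $\Gamma_v$ in a subgroup of finite index. Every nonzero element of $\Gamma'_w$ then has a nonzero multiple in $\Gamma_v$, so it cannot lie in another $\Gamma_{v'}$. Thus $\Gamma'_w\subset\Gamma_v$. By symmetry, the vertices of $P$ and $Q$ are matched so that $\Gamma'_w=\Gamma_v$.

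For matched vertices there is $M_v\in\GL_d(\Z)$ with $\langle\eta,w\rangle\equiv\langle M_v^{\mathsf T}\eta,v\rangle$ modulo $1$ for all $\eta$. In other words, $w=g_v(v)$ for some $g_v\in\G$ with linear part $M_v$. Comparing limits in Proposition~\ref{freqprop} gives $a'_w(\eta)=a_v(M_v^{\mathsf T}\eta)$ for all $\eta$. Therefore
\[
R'_w(x)=R_v(M_v^{\mathsf T}x)
\]
as rational functions.

Let $[w,w']$ be an edge of $Q$, with $w,w'$ matched to $v,v'$. The integral defining $R'_w$ diverges on the facet of the polar cone orthogonal to $w'-w$. By Fatou's lemma, $R'_w$ is unbounded near every point of that facet. The poles of $R_v(M_v^{\mathsf T}x)$ lie on the hyperplanes $(M_vf)^\perp$, where $f$ is an edge direction at $v$. So $w'-w$ is parallel to $M_vf$ for one such $f$, and
\[
g_v^{-1}g_{v'}(v')=g_v^{-1}(w')\in v+\R f.
\]
By (G5), $g_v=g_{v'}$. The graph of $Q$ is connected, so all the $g_v$ equal one element $g$, and $Q=g(P)$.
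\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nearby Polytopes}\label{nearbysection}

We now fix $m\ge d+1$ and set up a parameter space for Theorems~\ref{ineqthm} and~\ref{realthm}. Let $X=(S^d)^m$ be the space of $m$-tuples of unit vectors in $\R^{d+1}$, with $\dist(u,u')=\max_i|u_i-u_i'|$. For $u\in X$, put
\[
P(u)=\{x\in\R^d:u_i(x,1)\ge0\text{ for all }i\},
\]
and write $L_u$ and $C(u)$ for $L_{P(u)}$ and $C_{P(u)}$ when $P(u)$ is a polytope. Affine maps $g$ of $\R^d$ act on $X$ by diffeomorphisms, so that $P(gu)=gP(u)$.

Say that $u$ is in \emph{general position} if all maximal minors of $(u_1,\dots,u_m,h)$ are nonzero. Let $U$ be the set of $u$ in general position for which $P(u)$ is a $d$-polytope with $m$ facets. It is a nonempty union of connected components of the general-position locus, and all its polytopes are simple.

Let $\Prob_\infty$ be the uniform probability measure on $X$. Let $\Prob_H$ be the law of $(\ell_i/|\ell_i|)_i$, for independent uniform nonzero $\ell_i\in\Z^{d+1}\cap[-H,H]^{d+1}$. As $H\to\infty$, it converges weakly to a measure with the same null sets as $\Prob_\infty$. By Lemma~\ref{formlemma}(a), for integer $y$ with $0<|y|\le H$,
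\begin{equation}\label{basic}
\Prob_H\bigl(|u_i(y)|\le t\bigr)\ll\frac{t+\gcd(y)/H}{|y|}\,.
\end{equation}
This plainly holds for $H=\infty$ too.

\begin{proposition}\label{isolationprop}
Let $U_0\subset U$ be compact. There is $c>0$ such that the following hold for all sufficiently small $\delta_0>0$, with implied constants depending on $U_0$.
\begin{enumerate}[{\rm(a)}]
\item Let $K,T\ge1$. Outside a set of $\Prob_\infty$-measure $O(\delta_0^c+T^{-1/d})$, every $u\in U_0$ has this property: if $\dist(u,u')\le\delta_0$ and $L_{u'}(k)=L_u(k)$ for all $k\le K$, then $\dist(u,u')\le TK^{-d-1}$.
\item Outside a set of $\Prob_H$-measure $O(\delta_0^c+1/\log H)$, every $u\in U_0$ has this property: if $\dist(u,u')\le\delta_0$ and $L_{u'}=L_u$, then $u'=u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first describe how two nearby cones differ. Let $u\in U_0$ and $0<\dist(u,u')\le\delta_0$, and let $\delta$ be the power of $2$ with $\delta/2<\dist(u,u')\le\delta$. For a constant $\rho$ depending on $U_0$, the symmetric difference of $C(u)$ and $C(u')$ lies in the shell
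\[
W(\delta)=\bigl\{y:|y|\le\rho\,h(y),\ \min_i|u_i(y)|\le\delta|y|\bigr\}.
\]
Fix a small constant $c_0>0$ depending on $U_0$. A \emph{$(\delta,K)$-box} is a set $\{p+su_i:p\in B,\ s\in I\}$, where $B\subset u_i^\perp$ is a $d$-dimensional ball of radius $c_0K$ and $I$ is an interval of length $c_0\delta K$.

\smallskip
\emph{Claim 1. For every $K$, the symmetric difference contains a $(\delta,K)$-box on which $0<h\le K$.}

By scaling, take $K=1$. Choose $i$ such that $\Delta=u_i'-u_i$ has length greater than $\delta/2$. Since $\langle\Delta,u_i\rangle=-|\Delta|^2/2$, the restriction of $\Delta$ to $u_i^\perp$ has norm $\gg\delta$. The $i$th facet of $C(u)$ contains a ball of radius $\gg1$ on which $\frac14\le h\le\frac12$ and all other $u_j$ are $\gg1$. On a smaller ball $B$, still of radius $\gg1$, we have $|\Delta|\gg\delta$ with constant sign. Let $p\in B$, and let $s$ have the opposite sign, with $|s|$ at most a small multiple of $\delta$. Then
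\[
u_i(p+su_i)=s\qquad\text{and}\qquad u_i'(p+su_i)=\Delta(p)+s\langle u_i',u_i\rangle
\]
have opposite signs, while all other forms of $u$ and $u'$ are positive at $p+su_i$. This proves the claim.

\smallskip
\emph{Claim 2. If $\vol P(u')=\vol P(u)$, then some facet of $C(u)$ contains a $d$-dimensional ball of radius $c_0$, with $0<h\le1$, that is disjoint from $C(u')$.}

The volume is a smooth function on $U$. If $F_i$ is the $i$th facet of $P(u)$, its first variation gives
\[
0=\sum_iw_i\int_{F_i}(u_i'-u_i)(x,1)\,dx+O(\delta^2),
\]
where $w_i\asymp1$ is the reciprocal length of the first $d$ coordinates of $u_i$. As in Claim 1, the integrals of the absolute values add up to $\gg\delta$. So some form $u_i'-u_i$ is at most $-c_1\delta$ at a point of $F_i\times\{1\}$, for a constant $c_1>0$. This form is $\delta$-Lipschitz and agrees with $u_i'$ on the $i$th facet of $C(u)$. The claim follows.

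\smallskip
Next we introduce two events that depend on $u$ alone.
\begin{itemize}
\item $\Sep(\delta,K)$: the lattice points of $W(\delta)$ with $1\le h\le K$ have distinct heights.
\item $\Hit(\delta,K)$: every $(\delta,K)$-box contains a lattice point.
\end{itemize}
If both hold, Claim 1 gives a height $k\le K$ at which exactly one lattice point lies in the symmetric difference. Then $L_u(k)\ne L_{u'}(k)$.

Put $\tau=\delta K^{d+1}$. Assume that $\tau\ge1$, $\delta KH\ge1$ and $1\le K\le H^{2/3}$, where $H$ is large or infinite. We show that
\begin{align}
\Prob_H(\Sep(\delta,K)\text{ fails})&\ll\tau^2K^{-1}\log^2(2K),\label{sep}\\
\Prob_H(\Hit(\delta,K)\text{ fails})&\ll\tau^{-1/d}+(\delta KH)^{-1}.\label{hit}
\end{align}

Suppose two points of equal height belong to $W(\delta)$ through the same index $i$. Their difference yields a primitive $\kappa\in\Z^d\times\{0\}$ with $|\kappa|\ll K$ and $|u_i(\kappa)|\ll\delta K$. By \eqref{basic}, this has probability $\ll(\delta K+1/H)K^{d-1}\ll\tau/K$.

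For two different indices we use independence. The sum of $\gcd(y)$ over the lattice points $y$ of height $k$ with $|y|\le\rho k$ is $\ll\sum_{q\mid k}q(k/q)^d\ll k^d\log(2k)$. So by \eqref{basic}, a given index contributes a point of height $k\le K$ with probability
\[
\ll\delta k^d+k^{d-1}\log(2k)/H\ll\delta K^d\log(2K).
\]
Squaring and summing over $k$ proves \eqref{sep}.

For \eqref{hit}, use the Euclidean norm in which $p+su_i$, with $p\perp u_i$, has squared length $|p|^2/K^2+s^2/(\delta K)^2$. In this norm $\Z^{d+1}$ has determinant $1/\tau$. If some box for the index $i$ contains no lattice point, then $\lambda_{d+1}\gg1$, and so $\lambda_1\ll\sigma:=\tau^{-1/d}$. There is then a primitive $y$ with $|y|\ll\sigma K$ and $|u_i(y)|\ll\sigma\delta K$. By \eqref{basic}, this has probability
\[
\ll(\sigma\delta K+1/H)(\sigma K)^d=\tau^{-1/d}+(\delta KH)^{-1}.
\]

Finally we choose the scales. Fix $\beta$ with
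\[
\frac1{d+1}<\beta<\frac2{2d+1},
\]
and let $K_\delta=\delta^{-\beta}$. For $K=K_\delta$ we have $\tau^{-1/d}=\delta^{(\beta(d+1)-1)/d}$ and $\tau^2/K=\delta^{2-\beta(2d+1)}$. Both exponents are positive. So the right side of \eqref{sep} and the first term of \eqref{hit} are $O(\delta^c)$ for some $c>0$.

For (a), require $\Sep(\delta,K_\delta)$ and $\Hit(\delta,\min(K,K_\delta))$ for all powers $\delta$ of $2$ with $TK^{-d-1}\le\delta\le2\delta_0$. The failure probabilities add up to $O(\delta_0^c+T^{-1/d})$, and (a) follows.

For (b), we may assume that $H$ is large. Let $\delta_*$ be a power of $2$ with $\delta_*^{1-\beta}\asymp(\log H)/H$, and put
\[
K_*=K_{\delta_*}\asymp(H/\log H)^{\beta/(1-\beta)}.
\]
Note that $1/d<\beta/(1-\beta)<2/3$. Require $\Sep(\delta,K_\delta)$ and $\Hit(\delta,K_\delta)$ for $\delta=\delta_*$ and for all larger powers $\delta\le2\delta_0$ of $2$. Require also that each lattice $\Z^{d+1}\cap u_i^\perp$ have $\lambda_d\ll H^{1/d}(\log H)^{d-1}$, which is $o(K_*)$. By \eqref{sep}, \eqref{hit} and Lemma~\ref{formlemma}(b), the total failure probability is $O(\delta_0^c+1/\log H)$.

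Suppose now that $L_{u'}=L_u$ and $0<\dist(u,u')\le\delta_0$. The events above exclude $\delta\ge\delta_*$, so $\delta<\delta_*$. The volumes are equal, so Claim 2 applies. The dilate by $K_*$ of its ball contains a lattice point, which lies in $C(u)\setminus C(u')$ and has height at most $K_*$. By $\Sep(\delta_*,K_*)$, it is the only lattice point of that height in the symmetric difference. This contradicts $L_{u'}=L_u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Random Systems of Inequalities}\label{ineqsection}

Recall that Theorems~\ref{ineqthm} and~\ref{realthm} allow $Q$ to be any polytope with at most $m$ facets. If $L_Q=L_u$ with $u\in U$, then $Q$ has positive volume. Repeating inequalities if necessary, we can write $Q=P(u')$ with $u'\in X$.

For $\rho>0$, let $Z_\rho$ be the closure in $U\times X$ of the set of pairs $(u,u')$ such that $P(u')$ is a polytope in the ball $|x|\le\rho$ and $L_{u'}=L_u$. Taking the closure will let us pass from real to rational polytopes.

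\begin{proposition}\label{closureprop}
For almost every $u\in U$, every $u'$ with $(u,u')\in Z_\rho$ defines a polytope unimodularly equivalent to $P(u)$.
\end{proposition}

\begin{proof}
Let $\N\subset X$ be the set of $u$ such that $P(u)$ is a non-generic $d$-polytope or some $u_i$ vanishes at a nonzero integer vector. This is a Borel set. It is null: by Theorem~\ref{genericthm}(a), for each $u$ the polytope $P(gu)$ is a non-generic $d$-polytope only for a null set of affine maps $g$, and we can apply Fubini's theorem.

Let $(u,u')\in Z_\rho$ be the limit of pairs $(u^\nu,u'^\nu)$ as in the definition. The polytopes $P(u'^\nu)$ are uniformly bounded and have volumes bounded below, so along a subsequence they contain a common ball. Its center satisfies all inequalities of $u'$ strictly. It follows that $P(u')$ is a $d$-polytope in the ball $|x|\le\rho$.

Suppose that neither $u$ nor $u'$ lies in $\N$. Then no rational point lies on any of their hyperplanes. For each $k$, we therefore have $L_{u^\nu}(k)=L_u(k)$ and $L_{u'^\nu}(k)=L_{u'}(k)$ for large $\nu$. Hence $L_{u'}=L_u$, and Theorem~\ref{genericthm}(b) applies. It remains to show that
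\[
E=\{u\in U\setminus\N:(u,u')\in Z_\rho\text{ for some }u'\in\N\}
\]
is null.

Suppose it is not. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris}, a Borel relation between Polish spaces has a universally measurable selector on its domain, which is itself universally measurable. So there is a measurable map $f:E\to\N$ with $(u,f(u))\in Z_\rho$. By Lusin's theorem, $f$ is continuous on a compact set $U_0\subset E$ of positive measure. Thus $f(U_0)$ is a compact null set. Let $s(K)$ be the number of distinct sequences
\[
\bigl(L_u(1),\dots,L_u(K)\bigr),\qquad u\in U_0.
\]
We estimate $s(K)$ in two ways.

For a lower bound, fix $\delta_0$ and $T$ so that, for every $K$, the exceptional set in Proposition~\ref{isolationprop}(a) has at most half the measure of $U_0$. Divide $U_0$ into finitely many pieces of diameter at most $\delta_0$. Within one piece, the non-exceptional $u$ with a given sequence lie in a ball of radius $TK^{-d-1}$. Since $X$ has dimension $dm$, we obtain
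\begin{equation}\label{lower}
s(K)\gg K^{dm(d+1)}.
\end{equation}

For an upper bound, let $\eps>0$. Cover $f(U_0)$ by finitely many open balls of $X$ whose radii satisfy $\sum_jr_j^{dm}<\eps$. Each $u\in U_0$ lies outside $\N$, so its sequence is constant near $u$. By the definition of $Z_\rho$, it is therefore also the sequence of a polytope $P(u'')$ contained in $|x|\le\rho$, with $u''$ in one of the covering balls. That sequence is determined by the signs of the numbers $u_i''(y)$, for lattice points $y$ with $|y|\le(\rho+1)K$.

As $u_i''$ ranges over a spherical cap of radius $r_j$ and center $w$, the sign at $y$ can vary only if $|w(y)|\le r_j|y|$. Once $K\ge1/r_j$, there are $\ll r_jK^{d+1}$ such points $y$. An arrangement of $q\ge1$ hyperplanes through the origin of $\R^{d+1}$ has $\ll q^d$ faces, so the cap yields $\ll(r_jK^{d+1})^d$ sign patterns. A ball of $X$ is a product of $m$ caps. Hence, for all large $K$,
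\[
s(K)\ll\sum_j(r_jK^{d+1})^{dm}\le\eps K^{dm(d+1)},
\]
with an implied constant independent of $\eps$. For small $\eps$ this contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realthm}]
Normalize the rows of $(-A\mid b)$ to obtain $u\in X$. Almost every $(A,b)$ in the theorem gives a point $u\in U$ for which the conclusion of Proposition~\ref{closureprop} holds for all integers $\rho\ge1$. Each $Q$ lies in one of the corresponding balls.
\end{proof}

For rational polytopes we need one value of $\rho$ that works uniformly.

\begin{lemma}\label{boundedlemma}
For each compact $U_0\subset U$ there is $\rho$ such that every polytope $Q\subset\R^d$ with $L_Q=L_u$ for some $u\in U_0$ is unimodularly equivalent to a polytope in the ball $|x|\le\rho$.
\end{lemma}

\begin{proof}
Let $S$ be a $q$-dimensional polytope containing $q+1$ affinely independent lattice points, and let $V$ be its volume relative to the lattice in its affine hull. We first note that for integers $t\ge d$,
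\begin{equation}\label{sandwich}
(t-d)^q\,V\le\#(tS\cap\Z^d)\le(t+d)^q\,V.
\end{equation}
Indeed, translate one of the lattice points to $0$. The others span a parallelepiped inside $dS$, and it contains a fundamental domain $\Phi$ of the lattice in the span of $S$. As $z$ runs through $tS\cap\Z^d$, the sets $z+\Phi$ are disjoint subsets of $(t+d)S$, and the sets $z-\Phi$ cover $(t-d)S$.

Uniformly on $U_0$, we have $\vol P(u)\asymp1$ and $L_u(k)=k^d\vol P(u)+O(k^{d-1})$. So there is $k_0$ such that, for all $k\ge k_0$ and all positive multiples $t$ of $2d$,
\[
L_Q(k)>0\qquad\text{and}\qquad\frac{L_Q(tk)}{L_Q(2dk)}\ge\frac12\Bigl(\frac t{2d}\Bigr)^d.
\]
Let $W_k$ be the affine hull of $Q\cap\frac1k\Z^d$, so that $W_k\subset W_{2dk}\subset W_{tk}$. If $W_k=W_{tk}\ne\R^d$, then \eqref{sandwich} for $S=k(Q\cap W_k)$ bounds the ratio above by $((t+d)/d)^{d-1}$. This is impossible once $t$ is a sufficiently large constant. So the dimension of $W_k$ increases each time $k$ is multiplied by $t$, until it reaches $d$.

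Thus $Q$ contains a $d$-simplex with vertices in $\frac1k\Z^d$, where $k=k_0t^d$. Its volume is at most $\vol Q\ll1$. By the Hermite normal form, there are finitely many such simplices up to $\G$. The bound on $\vol Q$ also bounds the barycentric coordinates of every point of $Q$ with respect to this simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineqthm}]
The condition imposed on $P$ has probability bounded away from $0$, so it suffices to estimate $\Prob_H$. Fix $\omega>0$, and let $U_0$ be the compact set of $u\in U$ for which all maximal minors of $(u_1,\dots,u_m,h)$ have absolute value at least $\omega$. The limiting probability that some minor is smaller than this tends to $0$ with $\omega$. Take $\rho$ from Lemma~\ref{boundedlemma}, and fix a small $\delta_0>0$.

Let $\mathcal B$ be the set of $u\in U_0$ for which there is a polytope $Q$, with at most $m$ facets and $L_Q=L_u$, that is not unimodularly equivalent to any $P(u')$ with $\dist(u,u')\le\delta_0$. We claim that the closure of $\mathcal B$ is null.

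Suppose that points $u^\nu\in\mathcal B$ converge to a point $u$ for which Proposition~\ref{closureprop} holds. By Lemma~\ref{boundedlemma}, we can take the corresponding polytopes to be $P(u'^\nu)$, all in the ball $|x|\le\rho$. Passing to a subsequence, $u'^\nu\to u'$ and $(u,u')\in Z_\rho$. So $P(gu')=P(u)$ for some $g\in\G$. As $P(u)$ has $m$ facets, $gu'$ is a permutation of $u$. After renumbering, $\dist(u^\nu,gu'^\nu)\to0$, contrary to the choice of $u'^\nu$. This proves the claim.

By weak convergence, $\Prob_H(\mathcal B)\to0$. For $u\in U_0$ outside $\mathcal B$ and outside the exceptional set of Proposition~\ref{isolationprop}(b), every $Q$ as in the theorem is unimodularly equivalent to $P(u)$. Let $H\to\infty$, then $\delta_0\to0$, and then $\omega\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Open Problems}

We have not removed the bound on the number of facets of $Q$ from Theorems~\ref{ineqthm} and~\ref{realthm}. It enters through the two estimates for $s(K)$, whose exponents must match. Theorem~\ref{genericthm} shows that, for generic $P$, a counterexample with more facets would have to be non-generic.

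\begin{conjecture}
Theorem~\ref{realthm} holds with no restriction on the number of facets of $Q$.
\end{conjecture}

Some limit on the complexity of $P$ itself is needed. Let $d\ge3$, and consider all $d$-polytopes in $[0,1]^d$ with vertices in $\frac1N\Z^d$. By B\'ar\'any and Larman \cite{bl}, the convex hull of the lattice points in a ball of diameter $N$ has $\asymp N^{d(d-1)/(d+1)}$ vertices. Taking subsets of them gives at least $\exp(cN^{3/2})$ of our polytopes, for some $c>0$. Their Ehrhart quasi-polynomials are fixed by their first $(d+1)N$ values, so only $\exp(O(N\log N))$ different ones occur. Each unimodular equivalence class contains at most $N^{O(1)}$ of the polytopes. So almost none of them is determined by its Ehrhart function. How fast can $m$ grow with $H$ before the conclusion of Theorem~\ref{ineqthm} fails?

Finally, the compactness argument in Section~\ref{ineqsection} gives no rate of convergence. Is the probability of failure in Theorem~\ref{ineqthm} bounded by a negative power of $H$?

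%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
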